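\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\dom{\mathrm{dom}\,}
\def\e{\varepsilon}
\def\ffi{\varphi}

\title{A Short Proof of the Two-Set Multidirectional Mean Value Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Clarke--Ledyaev type inequality of Hamamdjiev and Ivanov, with all its estimates, using the minimality of a concave Lipschitz majorant.
\end{abstract}

\textbf{2020 AMS Subject Classification: 49J52, 49J53, 49K27.}

\textbf{Keywords and phrases: Multidirectional Mean Value Inequality, Subdifferential, Least Concave Majorant.}

\section{Introduction.}

A mean value theorem typically needs very little from the subdifferential in which it is expressed. Following Ioffe, Thibault and others, one can therefore take the required properties as axioms and treat many subdifferentials at once. We use the axioms of Hamamdjiev and Ivanov \cite{hi}.

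Throughout, $X$ is a real Banach space, and $\pa$ assigns a set $\pa f(x)\subseteq X^*$ to every lower semicontinuous $f:X\to\R\cup\{\infty\}$ and every $x\in X$.

\begin{dfn}\label{def:subdif}
The operator $\pa$ is a \emph{feasible subdifferential} when it obeys these rules:
\begin{enumerate}
\item[\rm(P1)] $\pa f$ has empty values outside $\dom f$.
\item[\rm(P2)] Functions that agree near $x$ have the same subdifferential at $x$.
\item[\rm(P3)] For $f$ convex and continuous near $x$, the set $\pa f(x)$ is the subdifferential of Convex Analysis.
\item[\rm(P4)] Suppose that $z\in\dom f$ is a local minimum point of $f+g$, where $g$ is convex and continuous near $z$. Then, given $\e>0$, one can find $x,y\in X$, $p\in\pa f(x)$ and $q\in\pa g(y)$ with
$$
\|x-z\|<\e,\quad \|y-z\|<\e,\quad |f(x)-f(z)|<\e,\quad \|p+q\|<\e.
$$
\end{enumerate}
\end{dfn}

Write $B_X$ for the closed unit ball, $S_\delta$ for $S+\delta B_X$, $d(x,S)$ for the distance from $x$ to $S$, and $[A,B]$ for the convex hull of $A\cup B$. Our aim is a simple proof of the main theorem of \cite{hi}.

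\begin{thm}[Hamamdjiev--Ivanov]\label{thm:cl}
Suppose that $\pa$ is feasible and that $A,B\subseteq X$ are non-empty, closed, bounded and convex. Let $\delta>0$ and $C:=\overline{[A,B]_\delta}$. Suppose that $f:X\to\R\cup\{\infty\}$ is lower semicontinuous, bounded below on $C$ and finite at some point of $A$. Let the real numbers $\mu,r,s$ satisfy
\begin{equation}\label{eq:data}
\mu<\inf_Cf,\qquad r=\inf_Af,\qquad s<\inf_{B_\delta}f.
\end{equation}
Then, given $\e>0$, one can find $\xi\in[A,B]_\delta$ and $p\in\pa f(\xi)$ with
\begin{gather}
f(\xi)<\inf_{[A,B]}f+|r-s|+\e,\label{eq:value}\\
\|p\|<\frac{\max\{r,s\}-\mu}{\delta}+\e,\label{eq:norm}\\
\inf_Bp-\inf_Ap>s-r.\label{eq:mvi}
\end{gather}
\end{thm}

Inequalities of this kind go back to Clarke and Ledyaev. They treated two sets and a locally Lipschitz function, under a compactness assumption, in \cite{cl1}, and a point, a set and a lower semicontinuous function on a Hilbert space in \cite{cl2}. The second result was carried over to smooth Banach spaces by Zhu \cite{zhu} and to abstract subdifferentials by Aussel, Corvellec and Lassonde \cite{acl}.

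More recently Hamamdjiev, Ivanov and Zlateva \cite[Theorem~1.3]{hiz} gave a simplified proof of the point-and-set inequality. It combines the Bishop--Phelps Lemma, a multidirectional derivative, the passage to $X\times\R$ from \cite{acl}, and a penalisation argument. Their result needs no lower bound on $f$, but it does not contain Theorem~\ref{thm:cl}: it has no estimate of $\|p\|$, and it assumes an additional axiom about $X\times\R$. For subdifferentials without that axiom they refer back to the construction in \cite{hi}. The proof in \cite{hi} is the only earlier proof of the whole of Theorem~\ref{thm:cl} that we know.

From \cite{hi} we take the concave auxiliary function $\ffi$ and the plan of applying Ekeland's principle and (P4) to $f-\ffi$. What is new is the treatment of the main step, the inequality for the supergradients of $\ffi$. In \cite{hi} the function is a sup-convolution, and this step requires passing to $\e$-supergradients of one factor, estimating them, and controlling the maximising sequences so that the estimate does not degenerate. We use instead that $\ffi$ is the \emph{least} concave function with a given Lipschitz constant and given lower bounds on $A$ and $B$. At the relevant points its tangents must come down to the prescribed level on $A$, for otherwise $\ffi$ could be lowered. This type of reasoning is familiar from Perron's method and from complementary slackness. Here it takes a few lines, and two short propositions replace the ten auxiliary statements of \cite{hi}.

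Section~\ref{sec:axioms} extracts what we need from the axioms, Section~\ref{sec:constr} introduces $\ffi$, and Section~\ref{sec:proof} combines the two.

\section{On the use of the axioms.}\label{sec:axioms}

Examples of feasible subdifferentials, among them that of Clarke and the G-subdifferential of Ioffe, are discussed in \cite[Section~2]{hi}. We shall need only (P3) and (P4), together with two classical facts, both available in \cite{penot}.

\emph{Ekeland's principle} \cite{ek}. Let $C\subseteq X$ be closed and let $F:C\to\R\cup\{\infty\}$ be lower semicontinuous with finite infimum. For all $\gamma,\eta>0$ there is $z\in C$ such that $F(z)<\inf_CF+\gamma$ and $z$ minimises $F+\eta\|\cdot-z\|$ on $C$.

\emph{The convex sum rule.} If $g_1,g_2:X\to\R$ are convex and continuous, then $\pa(g_1+g_2)(y)=\pa g_1(y)+\pa g_2(y)$ for all $y\in X$.

For a concave function $\ffi:X\to\R$ put
$$
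\pa^+\ffi(y):=\{q\in X^*:\ \ffi(x)\le\ffi(y)+q(x-y)\mbox{ for all }x\in X\}.
$$
The following is a localised variant of \cite[Proposition~3]{hi}.

\begin{prop}\label{prop:ek}
Let $\pa$ be feasible, $f:X\to\R\cup\{\infty\}$ lower semicontinuous, and $\ffi:X\to\R$ concave and continuous. Let $C\subseteq X$ be closed, with $m:=\inf_C(f-\ffi)$ finite, and let $\gamma,\eta>0$. Suppose that $U\subseteq C$ is open in $X$ and contains every $z\in C$ with $f(z)-\ffi(z)<m+\gamma$. Then there are $\xi,y\in U$, $p\in\pa f(\xi)$ and $q\in\pa^+\ffi(y)$ such that
$$
f(\xi)-\ffi(\xi)<m+\gamma\quad\mbox{and}\quad\|p-q\|<2\eta.
$$
\end{prop}

\begin{proof}
Ekeland's principle gives $z\in C$ with $f(z)-\ffi(z)<m+\gamma$ which minimises $f+g$ on $C$, where $g:=-\ffi+\eta\|\cdot-z\|$ is convex and continuous. Since $z\in U$, it is a local minimum point of $f+g$ in $X$. As $U$ is open and $\ffi$ is continuous, (P4) with a small enough $\e$ gives $\xi,y\in U$, $p\in\pa f(\xi)$ and $\hat q\in\pa g(y)$ with $f(\xi)-\ffi(\xi)<m+\gamma$ and $\|p+\hat q\|<\eta$. By (P3) and the convex sum rule, $\|\hat q+q\|\le\eta$ for some $q\in\pa^+\ffi(y)$. Hence $\|p-q\|<2\eta$.
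\end{proof}

\section{The main construction.}\label{sec:constr}

Recall that the distance to a non-empty convex set is a convex $1$-Lipschitz function.

\begin{prop}\label{prop:fi}
Let $A,B\subseteq X$ be non-empty, bounded and convex, let $\alpha,\beta\in\R$ and $K>0$. Set
$$
u:=\max\{\alpha,\beta\}-Kd(\cdot,[A,B]),\qquad v:=\beta-Kd(\cdot,B).
$$
There is a concave $K$-Lipschitz function $\ffi:X\to\R$ such that
\begin{enumerate}
\item[\rm(a)] $\ffi\ge\alpha$ on $A$, $\ffi\ge\beta$ on $B$, and $\ffi\le u$ on $X$;
\item[\rm(b)] if $\ffi(y)>v(y)$ and $q\in\pa^+\ffi(y)$, then
$$
\|q\|\le K\quad\mbox{and}\quad\inf_Bq-\inf_Aq\ge\beta-\alpha.
$$
\end{enumerate}
\end{prop}

\begin{proof}
Call $h:X\to\R$ \emph{admissible} if it is concave and $K$-Lipschitz, $h\ge\alpha$ on $A$ and $h\ge\beta$ on $B$. For instance, $u$ is admissible. Define
$$
\ffi(x):=\inf\{h(x):\ h\mbox{ is admissible}\}.
$$
Every admissible function majorises $\alpha-Kd(\cdot,A)$, so $\ffi$ is finite. All four conditions pass to the infimum, so $\ffi$ is admissible and (a) holds.

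For $y$ and $q$ as in (b), consider the tangent $l:=\ffi(y)+q(\cdot-y)$. From
$$
l\ge\ffi\ge\ffi(y)-K\|\cdot-y\|
$$
we see that $\|q\|\le K$ and that $l$ is admissible.

Suppose that $\inf_Al>\alpha$. Since $v$ is bounded on $A$, for small $t\in(0,1)$ the function
$$
h:=(1-t)l+tv
$$
still satisfies $h\ge\alpha$ on $A$. Like $l$ and $v$, it is concave, $K$-Lipschitz and at least $\beta$ on $B$. So $h$ is admissible. But $v(y)<\ffi(y)=l(y)$ gives $h(y)<\ffi(y)$, contrary to the definition of $\ffi$. Thus $\inf_Al\le\alpha$, and
\[
\inf_Bq-\inf_Aq=\inf_Bl-\inf_Al\ge\beta-\alpha.\qedhere
\]
\end{proof}

Although we shall not use this, $\ffi$ is the function $\ffi_K$ of \cite{hi} for the levels $\alpha,\beta$. Indeed, $\ffi_K(x)=\sup_y(\psi(y)-K\|x-y\|)$, where the hypograph of $\psi$ is the convex hull of $A\times(-\infty,\alpha]$ and $B\times(-\infty,\beta]$. This function is admissible, while each admissible $h$ majorises $\psi$ by concavity and then $\ffi_K$ by the Lipschitz condition.

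\section{Proof of the main theorem.}\label{sec:proof}

Put $M:=\max\{r,s\}$ and $K:=(M-\mu)/\delta$. Then $K>0$, because $\mu<r$. By \eqref{eq:data} we can fix $\gamma\in(0,\e/2)$ such that
\begin{equation}\label{eq:gap}
f\ge\mu+2\gamma\ \mbox{ on }C,\qquad f\ge s+2\gamma\ \mbox{ on }B_\delta.
\end{equation}
Take $\ffi$ and $v=s-Kd(\cdot,B)$ from Proposition~\ref{prop:fi} with $\alpha=r-\gamma$ and $\beta=s$. By (a),
\begin{equation}\label{eq:upper}
\ffi\le M-Kd(\cdot,[A,B])\le M,
\end{equation}
so $m:=\inf_C(f-\ffi)\ge\mu-M$. Also $\ffi\ge r-\gamma$ on $A$ and, by concavity, $\ffi\ge\min\{r,s\}-\gamma$ on $[A,B]$. Taking the infimum of $f-\ffi$ over each of these two sets, we get
\begin{equation}\label{eq:m}
m\le\gamma\quad\mbox{and}\quad m\le\inf_{[A,B]}f-\min\{r,s\}+\gamma.
\end{equation}

We check that the open set
$$
U:=\{x\in X:\ \ffi(x)>\mu\mbox{ and }\ffi(x)>v(x)\}
$$
meets the requirements of Proposition~\ref{prop:ek}. If $x\in U$, then \eqref{eq:upper} gives $d(x,[A,B])<(M-\mu)/K=\delta$. So $U\subseteq[A,B]_\delta\subseteq C$. Next, let $z\in C$ satisfy $f(z)-\ffi(z)<m+\gamma$. By \eqref{eq:m} and \eqref{eq:gap},
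$$
\ffi(z)>f(z)-2\gamma\ge\mu.
$$
If $z\in B_\delta$, then also $f(z)-2\gamma\ge s\ge v(z)$. If $z\notin B_\delta$, then $v(z)\le s-K\delta\le\mu$. In both cases $\ffi(z)>v(z)$, so $z\in U$.

Choose $R\ge1$ with $A\cup B\subseteq RB_X$ and apply Proposition~\ref{prop:ek} with $\eta=\gamma/(4R)$. We obtain $\xi,y\in U\subseteq[A,B]_\delta$, $p\in\pa f(\xi)$ and $q\in\pa^+\ffi(y)$ with
$$
f(\xi)<\ffi(\xi)+m+\gamma,\qquad\|p-q\|<\frac{\gamma}{2R}.
$$
By \eqref{eq:upper} and \eqref{eq:m},
$$
f(\xi)<M+m+\gamma\le\inf_{[A,B]}f+|r-s|+2\gamma,
$$
which gives \eqref{eq:value}. Since $y\in U$, Proposition~\ref{prop:fi}(b) applies to $q$. Therefore $\|p\|<K+\gamma$, which gives \eqref{eq:norm}, and
$$
\inf_Bp-\inf_Ap\ge\inf_Bq-\inf_Aq-2R\|p-q\|>s-(r-\gamma)-\gamma=s-r,
$$
which is \eqref{eq:mvi}. This proves Theorem~\ref{thm:cl}.\qed

\end{document}
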